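\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\title[A formula for relatives of Hilbertian balls]{A formula for the
homeomorphism between relatives of Hilbertian balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54B10, 46B26, 54D30}
\keywords{Hilbertian ball, weak topology, norm-preserving homeomorphism}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avil\'es that all nontrivial
compact spaces $B(\kappa,a,b)$ are homeomorphic to the weakly compact
unit ball of $\ell_2(\kappa)$. The norm-preserving homeomorphism on which
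the theorem rests is written down as a series, obtained by solving a
first order linear recursion. A single inequality takes care of all
questions of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a set, and write $\|x\|=\sum_{i\in\kappa}|x_i|$ for
$x\in\R^\kappa$. Given $a,b:\kappa\to[-1,1]$ with $a\le b$, put
\[
B(\kappa,a,b)=\Bigl\{x\in\prod_{i\in\kappa}[a_i,b_i]:\|x\|\le1\Bigr\}.
\]
This set is compact in the product topology, which is the only topology
we use. The main examples are $B(\kappa)=B(\kappa,-1,1)$, a copy of the
unit ball of $\ell_2(\kappa)$ with its weak topology, and the positive
part $B^+(\kappa)=B(\kappa,0,1)$. We write $s^+=\max\{s,0\}$ and
$s^-=\max\{-s,0\}$.

For countably infinite $\kappa$, the classification of these spaces is
settled by Keller's theorem \cite{Keller}: \emph{every
infinite-dimensional compact convex subset of $\ell_2$ is homeomorphic
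to $[0,1]^\N$}. Convexity is not enough when $\kappa$ is uncountable,
since $B(\kappa)$ then differs from its own square
\cite{AvilesKalenda2009}. Avil\'es and Kalenda \cite{AvilesKalenda2010}
asked for the classification of the spaces $B(\kappa,a,b)$. They also
proved that, for uncountable $\kappa$, the spaces $B(\kappa)$ and
$B^+(\kappa)$ are homeomorphic exactly when some homeomorphism between
$B(\N)$ and $B^+(\N)$ preserves the norm. The full answer was recently
given by Avil\'es \cite{Aviles2026}, with an argument that he credits to
ChatGPT.

\begin{theorem}[{\cite[Theorem 1]{Aviles2026}}]\label{thm:main}
Suppose that $a,b:\kappa\to[-1,1]$ satisfy $a_i<b_i$ for every $i$, and
that $\mu=\sum_{i\in\kappa}(a_i^++b_i^-)<1$. Then $B(\kappa,a,b)$ and
$B(\kappa)$ are homeomorphic.
\end{theorem}

In particular, the ball is homeomorphic to its positive part and, as
deduced in \cite{Aviles2026}, to its product with the Hilbert cube when
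$\kappa$ is infinite. The difficulty of Theorem~\ref{thm:main} lies in
the following separable statement.

\begin{theorem}[{\cite[Theorem 2]{Aviles2026}}]\label{thm:countable}
If $a,b:\N\to[-1,1]$ satisfy $a\le0\le b$ and
$\sum_n\max\{-a_n,b_n\}=\infty$, then some homeomorphism $G$ from
$B(\N,a,b)$ onto $B^+(\N)$ satisfies $\|G(y)\|=\|y\|$ for all $y$.
\end{theorem}

We prove both theorems in a simpler way. Our map $G$ can be described as
a redistribution of mass. The mass $y_k^-$ stays at site $k$, while the
mass $y_k^+$ moves towards an extra site $0$. Each site $n\ge1$ on its
way lets through the fraction $(y_n-a_n)/(b_n-a_n)$ of what arrives and
keeps the rest. Then $G(y)$ is the final distribution.

From \cite{Aviles2026} we take the plan of chaining norm-preserving
planar maps through an auxiliary sequence, and of working on blocks where
the bounds have divergent sum. The planar map used there has three
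regimes. Its iteration requires a Lipschitz estimate in each regime, an
argument by contradiction showing that no mass escapes to infinity, and
a construction of the inverse by Cauchy approximations. The new point
here is a planar map given by one formula that is \emph{affine in the
auxiliary variable}. The recursion becomes linear, so it can be solved
explicitly, and those three steps disappear. What remains of them is
inequality \eqref{eq:product}, the counterpart of the product of
Lipschitz constants in \cite[Claim 2]{Aviles2026}. A reversible recursion
in $\ell_1$ also appears in Zhang's work \cite{Zhang} on a different
problem, the bi-Lipschitz equivalence of ball and sphere.

Section~\ref{sec:plane} introduces the planar map, and
Section~\ref{sec:countable} proves Theorem~\ref{thm:countable}.
Section~\ref{sec:uncountable} derives Theorem~\ref{thm:main}. The only
result we quote is Keller's theorem. As in \cite{Aviles2026}, it serves
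only for the metrizable case of Theorem~\ref{thm:main}.

\section{The fan map}\label{sec:plane}

Fix numbers $a\le0<b$, and let $t(y)=(y-a)/(b-a)$. For $y\in[a,b]$ and
$d\ge0$ define
\[
P_{a,b}(y,d)=\bigl(y^++t(y)\,d,\ \ y^-+(1-t(y))\,d\bigr).
\]
Thus the vertical ray over $y$ goes to the ray that leaves $(y^+,y^-)$
in the direction $(t(y),1-t(y))$. The picture shows these rays up to
$|y|+d=1$.

\begin{center}
\begin{tikzpicture}[x=2.6cm,y=2.6cm,>=Latex]
\fill[gray!10] (-0.4,0)--(-0.4,0.6)--(0,1)--(0.6,0.4)--(0.6,0)--cycle;
\fill[gray!10] (1.7,0)--(2.7,0)--(1.7,1)--cycle;
\foreach \s in {-0.4,-0.3,-0.2,-0.1,0,0.1,0.2,0.3,0.4,0.5,0.6}{
  \pgfmathsetmacro{\dd}{1-abs(\s)}
  \pgfmathsetmacro{\yp}{max(\s,0)}
  \pgfmathsetmacro{\ym}{\yp-(\s)}
  \pgfmathsetmacro{\uu}{\yp+(\s+0.4)*\dd}
  \draw (\s,0)--(\s,\dd);
  \draw ({1.7+\yp},\ym)--({1.7+\uu},{1-\uu});
}
\draw[very thick] (-0.4,0)--(0.6,0);
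\draw[very thick] (1.7,0.4)--(1.7,0)--(2.3,0);
\draw[dashed] (-0.4,0.6)--(0,1)--(0.6,0.4);
\draw[dashed] (1.7,1)--(2.7,0);
\node[below] at (-0.4,0) {\scriptsize $a$};
\node[below] at (0,0) {\scriptsize $0$};
\node[below] at (0.6,0) {\scriptsize $b$};
\node[below] at (1.7,0) {\scriptsize $0$};
\node[below] at (2.3,0) {\scriptsize $b$};
\node[left] at (1.7,0.4) {\scriptsize $-a$};
\draw[->,thick] (0.8,0.6)--(1.4,0.6) node[midway,above] {$P_{a,b}$};
\end{tikzpicture}
\end{center}

\begin{proposition}\label{prop:fan}
$P_{a,b}$ is a bijection from $[a,b]\times[0,\infty)$ onto
$[0,\infty)^2$. If $(u,v)=P_{a,b}(y,d)$, then $u+v=|y|+d$.
\end{proposition}

\begin{proof}
The identity is immediate. So it suffices to show, for each $r\ge0$,
that $u$ runs bijectively over $[0,r]$ on the set where $|y|+d=r$. This
set is parametrized by $y\in[p,q]$, where $p=\max\{a,-r\}$ and
$q=\min\{b,r\}$. On it,
\[
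u=t(y)(r+y)\quad(p\le y\le0),
\qquad
r-u=(1-t(y))(r-y)\quad(0\le y\le q).
\]
The factors of the first product are nonnegative and strictly
increasing, and one of them vanishes at $p$. Those of the second are
nonnegative and strictly decreasing, and one of them vanishes at $q$.
Hence the continuous function $u$ increases strictly from $0$ to $r$.
\end{proof}

\section{The countable case}\label{sec:countable}

We prove Theorem~\ref{thm:countable}. Discard the coordinates with
$a_n=b_n=0$ and reflect those with $-a_n>b_n$. Then $a_n\le0<b_n$ for all
$n\in\N=\{1,2,\dots\}$, and $\sum_nb_n=\infty$. Let $Y=B(\N,a,b)$, and
index the target from zero, as $X=B^+(\{0\}\cup\N)$.

For $y\in Y$ put $t_n=(y_n-a_n)/(b_n-a_n)\in[0,1]$. Since
$b_n-a_n\le2$, we have $t_n\le1-(b_n-y_n)/2\le e^{(y_n-b_n)/2}$. As
$\|y\|\le1$, it follows that for each $m\ge0$
\begin{equation}\label{eq:product}
t_{m+1}\cdots t_n\le\exp\Bigl(\frac{1-b_{m+1}-\dots-b_n}{2}\Bigr)
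\longrightarrow0\qquad(n\to\infty),
\end{equation}
uniformly on $Y$. Define
\[
c_m(y)=y_{m+1}^++t_{m+1}\,y_{m+2}^++t_{m+1}t_{m+2}\,y_{m+3}^++\cdots
\qquad(m\ge0).
\]
Clearly $0\le c_m(y)\le\sum_{k>m}|y_k|\le1$, so $c_m(y)\to0$ as
$m\to\infty$.

\medskip
\noindent\textbf{Claim.}
Each function $c_m$ is continuous on $Y$. For each $y\in Y$, the sequence
$(c_n(y))_{n\ge0}$ is the only bounded solution of
\begin{equation}\label{eq:linear}
c_{n-1}=y_n^++t_nc_n\qquad(n\ge1).
\end{equation}

\smallskip
\noindent\emph{Proof of the Claim.}
The sequence $(c_n(y))$ solves \eqref{eq:linear} by its definition. For
any solution with values in $[-M,M]$, iterating \eqref{eq:linear} shows
that $c_m$ differs from the sum of the first $n-m$ terms of the series
for $c_m(y)$ by $t_{m+1}\cdots t_n\,c_n$. By \eqref{eq:product}, this
tends to $0$ at a rate independent of $y$. So the solution is given by
the series, and the series converges uniformly on $Y$. Its terms are
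continuous, hence so is its sum.\hfill$\triangleleft$

\medskip
Now define $G(y)=x$ by
\[
x_0=c_0(y),\qquad x_n=y_n^-+(1-t_n)\,c_n(y)\quad(n\ge1).
\]
These coordinates are nonnegative and continuous in $y$. With
$c_n=c_n(y)$, this definition and \eqref{eq:linear} together say that
\begin{equation}\label{eq:system}
x_0=c_0,\qquad(c_{n-1},x_n)=P_{a_n,b_n}(y_n,c_n)\quad(n\ge1).
\end{equation}
Any solution of \eqref{eq:system} satisfies $c_{n-1}+x_n=|y_n|+c_n$, and
therefore
\begin{equation}\label{eq:mass}
x_0+\dots+x_n=|y_1|+\dots+|y_n|+c_n.
\end{equation}
Since $c_n(y)\to0$, we get $\|G(y)\|=\|y\|$. In particular, $G$ maps $Y$
into $X$.

Finally, fix $x\in X$. By Proposition~\ref{prop:fan}, the system
\eqref{eq:system} has exactly one solution with $y_n\in[a_n,b_n]$ and
$c_n\ge0$, found successively as $c_0,(y_1,c_1),(y_2,c_2),\dots$. So $x$
has at most one preimage. For this solution, \eqref{eq:mass} gives
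$\|y\|\le1$ and $c_n\le1$. Thus $y\in Y$, and the Claim gives
$c_n=c_n(y)$, whence $G(y)=x$. Being a continuous bijection between
compact Hausdorff spaces, $G$ is a homeomorphism.\qed

\section{The general case}\label{sec:uncountable}

We prove Theorem~\ref{thm:main}. The normalization and the gluing below
follow \cite[Proposition 1 and Theorem 3]{AvilesKalenda2010}.

Let $z_i$ be the point of $[a_i,b_i]$ nearest to $0$. Then $\|z\|=\mu$,
and $\|x\|=\mu+\|x-z\|$ for all $x\in\prod_i[a_i,b_i]$. So
$x\mapsto(x-z)/(1-\mu)$ is a homeomorphism onto a space of the same kind,
whose intervals
\[
[-1,1]\cap\Bigl[\frac{a_i-z_i}{1-\mu},\frac{b_i-z_i}{1-\mu}\Bigr]
\]
are nondegenerate and contain $0$. After reflecting some coordinates, we
may therefore assume that $a_i\le0<b_i$ for all $i$.

The convex set $B(\kappa,a,b)$ now contains $0$ and a positive multiple
of each unit vector. If $\kappa$ is finite, it and $B(\kappa)$ are convex
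bodies in $\R^\kappa$, hence homeomorphic. If $\kappa=\N$, the map
$x\mapsto(2^{-n}x_n)_n$ embeds both as infinite-dimensional compact
convex subsets of $\ell_2$, and Keller's theorem applies.

Let $\kappa$ be uncountable. Call $S\subseteq\kappa$ a \emph{block} if it
is countably infinite and $\sum_{i\in S}b_i=\infty$. Every uncountable
subset of $\kappa$ contains a block, because for some $k$ it has
infinitely many elements with $b_i\ge1/k$. Hence a maximal family of
disjoint blocks covers all but countably many points. Adding these points
to one of the blocks, we obtain a partition of $\kappa$ into blocks.

For each block $S$ of the partition, Theorem~\ref{thm:countable} provides
a norm-preserving homeomorphism $G_S:B(S,a|_S,b|_S)\to B^+(S)$. Set
$\Phi(y)|_S=G_S(y|_S)$. The norm of a vector is the sum of the norms of
its restrictions to the blocks. So $\Phi$ maps $B(\kappa,a,b)$ into
$B^+(\kappa)$, and the maps $G_S^{-1}$ define its inverse in the same
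way. Each coordinate of either map is continuous, so $B(\kappa,a,b)$ is
homeomorphic to $B^+(\kappa)$. The case $a=-1$, $b=1$ shows that
$B(\kappa)$ is too.\qed

\end{document}
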